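\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\Hp}{{\cal H}^+}
\newcommand{\degt}{\widetilde{\operatorname{deg}}}

\usepackage[OT2,T1]{fontenc}
\newcommand\textcyr[1]{{\fontencoding{OT2}\fontfamily{wncyr}\selectfont #1}}
\newcommand{\Zh}{\textit{\textcyr{Zh}}}

\begin{document}

\title{\bf The Two-Loop Ladder Diagram and Null Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-loop ladder Feynman diagram defines an integral operator on the tensor
square of the space of harmonic polynomials in four variables. M.~Libine
proved that this operator preserves the tensor square and commutes with
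$\mathfrak{u}(2,2)$, and he found its eigenvalues. We give a short proof of
his theorem. When the two output variables are null separated, the operator
reduces to an integral over a triangle, and the Casimir equation shows that
the integrand is a derivative. This evaluates the operator on every vector of
every irreducible component, so equivariance needs no separate argument.

The proof uses two classical reproducing formulas and calculus.
It requires no background in physics.
\end{abstract}

\section{Introduction}

Some of the integrals encoded by Feynman diagrams are kernels of intertwining
operators for the conformal group $U(2,2)$. A basic example is due to
I.~Frenkel and M.~Libine \cite{FL}. Let $\Hp$ be the space of harmonic
polynomials on the complexified quaternions. Its tensor square splits into
irreducible representations of $\mathfrak{u}(2,2)$,
\begin{equation} \label{decomp}
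(\pi^0_l,\Hp) \otimes (\pi^0_r,\Hp) = \bigoplus_{n=1}^{\infty} {\cal V}_n,
\end{equation}
and the one-loop diagram gives the projection onto ${\cal V}_1$.
Libine \cite{L1} then studied the operator $L^{(2)}$ given by the two-loop
ladder diagram. His main theorem says that $L^{(2)}$ maps $\Hp \otimes \Hp$ to
itself, is equivariant, and acts on ${\cal V}_n$ by the scalar
\begin{equation} \label{mu}
\mu_1 = 1, \qquad \mu_n = \frac{(-1)^{n+1}}{n(n-1)} \quad (n \ge 2).
\end{equation}

The proof in \cite{L1} evaluates $L^{(2)}$ on generators of the ${\cal V}_n$
and establishes equivariance separately. It uses matrix coefficient expansions,
three auxiliary integral operators, and the submodule structure of two
representations on Laurent polynomials. The later papers \cite{L2, L3} treat
all box diagrams and prove the ``magic identities'' of \cite{DHSS} in the
Minkowski metric. They build on the results of \cite{L1}, and we know of no
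earlier proof of the two-loop theorem that avoids this machinery.

In this article we prove the full theorem (Theorem \ref{main-thm}) without it.
The function $(L^{(2)}F)(W,W')$ is visibly harmonic in $W'$, so it is enough to
know it when $\det(W-W')=0$. In that case both vertices of the diagram can be
moved onto the segment from $W$ to $W'$. If $f(s,t)$ is the restriction of $F$
to pairs of points of this segment, we obtain
$$
(L^{(2)}F)(W,W') = \int_0^1 \!\! \int_0^s
\frac{s f(s,t) - t f(t,t)}{s(s-t)} \,dt\,ds
$$
(Proposition \ref{triangle-prop}). For $F \in {\cal V}_n$, the Casimir operator
gives
$$
n(n-1) f = -(s-t)\, \partial_s \partial_t \bigl( (s-t) f \bigr)
$$
(Proposition \ref{casimir-prop}), and the fundamental theorem of calculus
finishes the proof. We quote only the Cauchy formula for the matrix ball, the
Poisson formula for the sphere, and the decomposition (\ref{decomp}), which is
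needed to state the theorem. No result of \cite{L1, L2, L3} is used.

The individual tools are not new. Lemma \ref{segment-lem} is Feynman's
parameter trick followed by the Cauchy formula; Lemma 18 of \cite{L1} is a
related formula for powers of one coordinate. Working on a light ray, and
extending harmonically off the light cone, is familiar in quantum
chromodynamics \cite{BB}. So is expressing an operator through the
$\mathfrak{sl}(2)$ Casimir of the ray; see Sections 2 and 4 of \cite{BKM}.
Conformal Casimir operators are applied to the one-loop integral in \cite{dMR}
and appear in the study of Euclidean ladder diagrams in \cite{DIS}.
Our contribution is to combine these tools into a direct evaluation of
$L^{(2)}$.

Section \ref{preliminaries} fixes notation and states the three quoted results.
Section \ref{casimir-section} derives the differential equation for $f$.
Section \ref{ladder-section} defines $L^{(2)}$ and reduces it to an integral
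over a triangle. Section \ref{main-section} proves the theorem.

\section{Preliminaries} \label{preliminaries}

Our conventions and normalizations agree with those of \cite{FL, L1}.

\subsection{Complexified Quaternions and Two Reproducing Formulas}

We identify the complexified quaternions $\HC$ with the complex $2 \times 2$
matrices $Z=(z_{ij})$, and write $N(Z)=\det Z$ and
$\partial_{ij} = \partial/\partial z_{ij}$. A function is called {\em harmonic}
if it is holomorphic and is annihilated by
$\square = 4(\partial_{11}\partial_{22} - \partial_{12}\partial_{21})$.
For example, $N(Z-W)^{-1}$ is harmonic in each variable. The space of harmonic
polynomials is denoted by $\Hp$, and
$\degt = 1 + \sum_{i,j} z_{ij}\partial_{ij}$.

For $R>0$ put
$$
U(2)_R = R \cdot U(2), \qquad S^3_R = R \cdot SU(2), \qquad
\BB D^+_R = \{ Z \in \HC ;\: ZZ^* < R^2 \}.
$$
The domain $\BB D^+_R$ is the open ball of radius $R$ in the operator norm.
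Hence it is convex, and $N(Z-W) \ne 0$ for $Z \in U(2)_R$, $W \in \BB D^+_R$.
Let $dS$ be the Euclidean measure on the sphere $S^3_R$, and let
$dV = \frac14 dz_{11} \wedge dz_{12} \wedge dz_{21} \wedge dz_{22}$.
The cycle $U(2)_R$ is oriented so that $\frac{i}{2\pi^3} N(Z)^{-2}\,dV$ is its
invariant probability measure.

\begin{thm}[Cauchy formula; \cite{Bo} and Chapter IV of \cite{H}]
If $u$ is holomorphic near the closure of $\BB D^+_R$ and $W \in \BB D^+_R$,
then
\begin{equation} \label{Cauchy}
u(W) = \frac{i}{2\pi^3} \int_{Z \in U(2)_R} \frac{u(Z)\,dV}{N(Z-W)^2}.
\end{equation}
\end{thm}

\begin{thm}[Poisson formula; Theorem 34 of \cite{FL}]
If $\phi \in \Hp$ and $W \in \BB D^+_R$, then
\begin{equation} \label{Poisson}
\phi(W) = \frac1{2\pi^2} \int_{Z \in S^3_R}
\frac{(\degt\phi)(Z)}{N(Z-W)} \,\frac{dS}{R}.
\end{equation}
\end{thm}

\subsection{The Representation $(\pi^0_l,\Hp) \otimes (\pi^0_r,\Hp)$}

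Let
$h = \bigl(\begin{smallmatrix} a' & b' \\ c' & d' \end{smallmatrix}\bigr)
\in GL(2,\HC) = GL(4,\BB C)$,
$h^{-1} = \bigl(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\bigr)$
and $\tilde Z = (aZ+b)(cZ+d)^{-1}$. Set
\begin{gather*}
(\pi^0_l(h)\phi)(Z) = \frac{\phi(\tilde Z)}{N(cZ+d)}, \qquad
(\pi^0_r(h)\phi)(Z) = \frac{\phi(\tilde Z)}{N(a'-Zc')}, \\
(\rho_n(h)G)(Z) = \frac{\tau(cZ+d)^{-1}}{N(cZ+d)} \cdot G(\tilde Z) \cdot
\frac{\tau(a'-Zc')^{-1}}{N(a'-Zc')},
\end{gather*}
where $G$ takes values in the $n \times n$ matrices and $\tau$ is the
$(n-1)$-st symmetric power of the standard representation of $GL(2,\BB C)$.
Differentiation gives representations of
$\mathfrak{gl}(2,\HC) = \mathfrak{u}(2,2) \otimes \BB C$, namely $\pi^0_l$ and
$\pi^0_r$ on $\Hp$, and $\rho_n$ on matrix-valued polynomials.
We regard elements of $\Hp \otimes \Hp$ as polynomials $F(Z,Z')$.

\begin{thm}[\cite{JV}; see also Subsection 5.1 of \cite{FL}]
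There is a decomposition (\ref{decomp}) into pairwise non-isomorphic
irreducible representations of $\mathfrak{gl}(2,\HC)$, in which ${\cal V}_n$ is
isomorphic to the subrepresentation of $\rho_n$ generated by the constants.
\end{thm}

The component ${\cal V}_n$ is the one labeled
$(\rho_n, \Zh^+ \otimes \BB C^{n \times n})$ in \cite{L1} and
$(\rho_n, (\Zh^+_n)_{irr})$ in \cite{L3}. It is generated by
$$
v_n = (z_{11}-z'_{11})^{n-1}.
$$
Indeed, the constants in $\rho_n$ are translation invariant and form an
irreducible $SU(2) \times SU(2)$-module of dimension $n^2$. The translation
invariant elements of $\Hp \otimes \Hp$ are the polynomials $\phi(Z-Z')$ with
$\phi \in \Hp$, and those homogeneous of degree $k$ form an irreducible module
of dimension $(k+1)^2$. So ${\cal V}_n$ contains all those of degree $n-1$.

\section{The Casimir Operator and Its Restriction to Null Lines}
\label{casimir-section}

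We call $W, W' \in \HC$ a {\em null pair} if $N(W-W')=0$. Given a null pair and
$F \in \Hp \otimes \Hp$, we write
\begin{equation} \label{fg}
P_t = (1-t)W + tW', \qquad f(s,t) = F(P_s,P_t), \qquad g(s,t) = (s-t) f(s,t).
\end{equation}
Subscripts $s$ and $t$ on the polynomials $f$ and $g$ denote derivatives in the
first and second argument.

\begin{prop} \label{casimir-prop}
Let $F \in {\cal V}_n$. Then $F(Z',Z) = (-1)^{n+1} F(Z,Z')$, and for every null
pair
\begin{equation} \label{casimir-eq}
n(n-1) f = -(s-t)\, g_{st}.
\end{equation}
\end{prop}

\begin{proof}
Let $\partial\phi$ be the matrix with $(i,j)$ entry $\partial_{ji}\phi$.
For $X = \bigl(\begin{smallmatrix} A & B \\ C & D \end{smallmatrix}\bigr)$,
differentiating the group actions gives
\begin{align*}
\pi^0_l(X)\phi &= -\tr\bigl( (AZ+B-ZCZ-ZD)\,\partial\phi \bigr)
+ \tr(CZ+D)\,\phi, \\
\pi^0_r(X)\phi &= -\tr\bigl( (AZ+B-ZCZ-ZD)\,\partial\phi \bigr)
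+ \tr(CZ-A)\,\phi.
\end{align*}
These operators differ by the scalar $\tr X$, so the exchange of $Z$ and $Z'$
commutes with the action on $\Hp \otimes \Hp$. It multiplies the generator
$v_n$ by $(-1)^{n+1}$, which proves the first claim.

Next, let $E_{pq}$ be the $4 \times 4$ matrix units. The tensor
$\sum E_{pq} \otimes E_{qp}$ is invariant, so the split Casimir operator
$$
\Omega = \sum_{p,q} \pi^0_l(E_{pq}) \otimes \pi^0_r(E_{qp})
$$
also commutes with the action. To compute it, rewrite the formulas above as
$\pi^0_l(X)\phi(Z) = \tr(XM)$ and $\pi^0_r(X)\psi(Z') = \tr(XM')$, where
$$
M = \begin{pmatrix} Z \\ 1 \end{pmatrix}
\bigl( -\partial\phi, \:\: (\partial\phi) Z + \phi \bigr), \qquad
M' = \begin{pmatrix} Z'\partial\psi + \psi \\ \partial\psi \end{pmatrix}
\bigl( -1, \:\: Z' \bigr).
$$
With $Y = (y_{ij}) = Z-Z'$, cyclicity of the trace gives
$$
\Omega(\phi \otimes \psi) = \tr(MM')
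= \tr\bigl( Y ( \psi\,\partial\phi - \phi\,\partial\psi
- (\partial\phi) Y (\partial\psi) ) \bigr).
$$
In coordinates, with $\partial'_{ij} = \partial/\partial z'_{ij}$, this reads
(cf.\ equation (7.8) of \cite{DIS})
\begin{equation} \label{Omega}
\Omega = \sum_{i,j} y_{ij} (\partial_{ij} - \partial'_{ij})
- \sum_{i,j,k,l} y_{il}\, y_{kj}\, \partial_{ij} \partial'_{kl}.
\end{equation}
Hence $\Omega v_n = \bigl( 2(n-1) + (n-1)(n-2) \bigr) v_n = n(n-1) v_n$, and
therefore $\Omega F = n(n-1) F$.

Now evaluate at $(Z,Z') = (P_s,P_t)$. The matrix $Y = (s-t)(W'-W)$ has rank at
most one, so $y_{il}\,y_{kj} = y_{ij}\,y_{kl}$. Thus all derivatives in
(\ref{Omega}) are in the direction $Y$, and
$$
(\Omega F)(P_s,P_t) = (s-t)(f_s - f_t) - (s-t)^2 f_{st} = -(s-t)\, g_{st}.
$$
This proves (\ref{casimir-eq}).
\end{proof}

\section{The Two-Loop Ladder Diagram} \label{ladder-section}

\subsection{The Ladder Integral and Its Operator}

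We recall the definitions from \cite{L1}. Fix radii $R, R' > r_1 > r_2 > 0$.
For $Z \in U(2)_R$, $Z' \in S^3_{R'}$ and $W, W' \in \BB D^+_{r_2}$, the
two-loop ladder integral is
\begin{equation} \label{l2}
l^{(2)}(Z,Z';W,W') = \frac{i}{2\pi^3} \int_{T_2 \in U(2)_{r_2}}
\frac{N(Z-W) \, J(T_2) \,dV}{N(Z-T_2)\, N(T_2-W)\, N(T_2-W')},
\end{equation}
where $J$ is the integral over the other vertex:
\begin{equation} \label{J}
J(T_2) = \frac{i}{2\pi^3} \int_{T_1 \in U(2)_{r_1}}
\frac{dV}{N(Z-T_1)\, N(Z'-T_1)\, N(T_1-W)\, N(T_1-T_2)}.
\end{equation}
The operator $L^{(2)}$ is defined on $\Hp \otimes \Hp$ by
\begin{multline} \label{L2}
L^{(2)}(\phi \otimes \psi)(W,W') \\
= \frac{i}{4\pi^5} \int_{Z \in U(2)_R} \int_{Z' \in S^3_{R'}}
l^{(2)}(Z,Z';W,W') \, (\degt\phi)(Z) \, (\degt\psi)(Z')
\,\frac{dS}{R'} \,\frac{dV}{N(Z)}.
\end{multline}
All cycles are compact and no denominator vanishes on them, so $L^{(2)}F$ is
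holomorphic on $\BB D^+_{r_2} \times \BB D^+_{r_2}$. It is harmonic in $W'$,
because $W'$ enters only through $N(T_2-W')^{-1}$.

\subsection{Null Cones and Null Segments}

A harmonic function is determined by its values on one null cone.

\begin{lem} \label{cone-lem}
Let $u$ be harmonic on $\BB D^+_r$ and let $W \in \BB D^+_r$. If $u(W')=0$ for
all $W' \in \BB D^+_r$ with $N(W-W')=0$, then $u=0$.
\end{lem}

\begin{proof}
Each homogeneous term of the Taylor series of $Y \mapsto u(W+Y)$ is harmonic
and vanishes on the cone $N(Y)=0$. Since $N$ is irreducible, a non-zero term
has the form $N^k q$, where $k \ge 1$ and $q$ is homogeneous of some degree $m$
and not divisible by $N$. But then
$$
\square(N^k q) = N^{k-1} \bigl( 4k(k+m+1)\,q + N \,\square q \bigr) \ne 0.
$$
So all the terms vanish.
\end{proof}

The next lemma replaces an integral over $U(2)_r$ by an average over a segment.

\begin{lem} \label{segment-lem}
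Let $W, W' \in \BB D^+_r$ be a null pair, and let $u$ be holomorphic near the
closure of $\BB D^+_r$. Then
$$
\frac{i}{2\pi^3} \int_{T \in U(2)_r} \frac{u(T)\,dV}{N(T-W)\, N(T-W')}
= \int_0^1 u(P_t)\,dt.
$$
\end{lem}

\begin{proof}
For any $T \in \HC$, the coefficient of $t^2$ in $N(T-P_t)$ is $N(W-W')=0$, so
\begin{equation} \label{affine}
N(T-P_t) = (1-t)\, N(T-W) + t\, N(T-W').
\end{equation}
If $T \in U(2)_r$ and $0 \le t \le 1$, this is non-zero, because
$P_t \in \BB D^+_r$. Therefore
$$
\frac1{N(T-W)\, N(T-W')} = \int_0^1 \frac{dt}{N(T-P_t)^2}.
$$
Interchange the two integrals and apply (\ref{Cauchy}).
\end{proof}

Together the lemmas give a version of the Poisson formula on $U(2)_R$:
\begin{equation} \label{Poisson2}
\phi(W) = \frac{i}{2\pi^3} \int_{Z \in U(2)_R}
\frac{(\degt\phi)(Z)}{N(Z-W)} \,\frac{dV}{N(Z)},
\qquad \phi \in \Hp, \quad W \in \BB D^+_R.
\end{equation}
Indeed, both sides are harmonic in $W$, so by Lemma \ref{cone-lem} we may assume
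$N(W)=0$. By Lemma \ref{segment-lem} for the pair $0, W$, the right side is then
$$
\int_0^1 (\degt\phi)(tW)\,dt
= \int_0^1 \frac{d}{dt} \bigl( t\,\phi(tW) \bigr)\,dt = \phi(W).
$$

\subsection{The Values of $L^{(2)}F$ at Null Pairs}

\begin{figure}
\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(72,37)
\thicklines
\put(6,16){\line(1,0){60}}
\thinlines
\put(26,16){\circle*{2}}
\put(46,16){\circle*{2}}
\put(26,16){\line(2,3){10}}
\put(46,16){\line(-2,3){10}}
\put(26,16){\line(0,-1){11}}
\multiput(6,16)(2,1){16}{\circle*{0.5}}
\put(0,15){$W$}
\put(68,15){$W'$}
\put(35,33){$Z$}
\put(24,0){$Z'$}
\put(28,11){$P_t$}
\put(45,11){$P_s$}
\end{picture}
\end{center}
\caption{For a null pair, the vertices $T_1$, $T_2$ become points $P_t$, $P_s$
of a segment. The dotted line stands for the numerator $N(Z-W)$.}
\label{segment-fig}
\end{figure}

\begin{prop} \label{triangle-prop}
Let $F \in \Hp \otimes \Hp$, and let $W, W' \in \BB D^+_{r_2}$ be a null pair.
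In the notation (\ref{fg}),
\begin{equation} \label{triangle}
(L^{(2)}F)(W,W') = \int_0^1 \!\! \int_0^s
\frac{s f(s,t) - t f(t,t)}{s(s-t)} \,dt\,ds.
\end{equation}
\end{prop}

\begin{proof}
The function $J(T_2)/N(Z-T_2)$ is holomorphic on $\BB D^+_{r_1}$, and
$r_1 > r_2$. So Lemma \ref{segment-lem} turns (\ref{l2}) into an average over
$T_2 = P_s$, $0 \le s \le 1$. The points $W, P_s$ again form a null pair, and
$R, R' > r_1$, so the same lemma turns (\ref{J}) into an average over
$T_1 = P_t$, $0 \le t \le s$ (Figure \ref{segment-fig}). Thus
$$
l^{(2)}(Z,Z';W,W') = \int_0^1 \!\! \int_0^s
\frac{N(Z-W)}{N(Z-P_s)\, N(Z-P_t)\, N(Z'-P_t)} \,\frac{dt\,ds}{s}.
$$
The integrand is bounded, uniformly in $Z$ and $Z'$, and the measure
$dt\,ds/s$ has total mass one. So in (\ref{L2}) we may integrate over $Z$ and
$Z'$ first. By (\ref{affine}),
$$
(s-t)\, N(Z-W) = s\, N(Z-P_t) - t\, N(Z-P_s),
$$
and for $t<s$ the integrand equals
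$$
\frac1{s-t} \biggl( \frac{s}{N(Z-P_s)} - \frac{t}{N(Z-P_t)} \biggr)
\frac1{N(Z'-P_t)}.
$$
For $F = \phi \otimes \psi$, formula (\ref{Poisson2}) in $Z$ and formula
(\ref{Poisson}) in $Z'$ turn this into
$$
\frac{s\,\phi(P_s) - t\,\phi(P_t)}{s-t} \,\psi(P_t)
= \frac{s f(s,t) - t f(t,t)}{s-t}.
$$
The general case follows by linearity.
\end{proof}

\section{The Action of $L^{(2)}$ on $(\pi^0_l,\Hp) \otimes (\pi^0_r,\Hp)$}
\label{main-section}

We can now prove the main theorem of \cite{L1}.

\begin{thm} \label{main-thm}
The operator $L^{(2)}$ maps $(\pi^0_l,\Hp) \otimes (\pi^0_r,\Hp)$ into itself
and is $\mathfrak{gl}(2,\HC)$-equivariant. For every $F \in {\cal V}_n$ we have
$L^{(2)}F = \mu_n F$, where $\mu_n$ is given by (\ref{mu}).
\end{thm}

\begin{proof}
By (\ref{decomp}), the last assertion implies the other two.
Let $F \in {\cal V}_n$. For fixed $W \in \BB D^+_{r_2}$, the function
$(L^{(2)}F - \mu_n F)(W,W')$ is harmonic in $W' \in \BB D^+_{r_2}$.
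By Lemma \ref{cone-lem}, it suffices to show that it vanishes when $W, W'$ is a
null pair. We may then use (\ref{casimir-eq}) and (\ref{triangle}).

Suppose $n \ge 2$. Setting $s=t$ in (\ref{casimir-eq}) gives $f(t,t)=0$, and so
$g_s(s,s) = f(s,s) = 0$. The integrand in (\ref{triangle}) is therefore
$\frac{f}{s-t} = -\frac{g_{st}}{n(n-1)}$, and
$$
n(n-1)\,(L^{(2)}F)(W,W') = -\int_0^1 \!\! \int_0^s g_{st} \,dt\,ds
= \int_0^1 g_s(s,0)\,ds = g(1,0) = F(W',W).
$$
By Proposition \ref{casimir-prop}, $F(W',W) = (-1)^{n+1} F(W,W')$, as required.

Suppose $n=1$. Then (\ref{casimir-eq}) gives $g_{st}=0$, so
$g_t(s,t) = g_t(t,t) = -f(t,t)$ for all $s$. Since $g_t = (s-t) f_t - f$, we get
$$
s f(s,t) - t f(t,t) = s f + t g_t = (s-t)\, \partial_t (t f).
$$
The inner integral in (\ref{triangle}) thus equals $f(s,s)$, and
$$
(L^{(2)}F)(W,W') = \int_0^1 f(t,t)\,dt = -\int_0^1 g_t(0,t)\,dt
= -g(0,1) = F(W,W').
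$$
This completes the proof.
\end{proof}

The proof accounts for the shape of the eigenvalues: on
$\bigoplus_{n \ge 2} {\cal V}_n$, the operator $L^{(2)}$ is $\Omega^{-1}$
followed by the exchange of the two variables. We also recover the symmetry
found in \cite{L1}.

\begin{cor}
For all $\phi, \psi \in \Hp$,
$$
L^{(2)}(\phi \otimes \psi)(W,W') = L^{(2)}(\psi \otimes \phi)(W',W).
$$
\end{cor}

\begin{proof}
Both $L^{(2)}$ and the exchange of variables are scalar on each ${\cal V}_n$,
so they commute.
\end{proof}

\end{document}
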